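\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A volume criterion for optimal Sobolev inequalities]{A volume criterion for optimal higher-order Sobolev inequalities on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n>2k$ with Ricci curvature bounded below. We determine exactly when the inequality
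\[ \|u\|_{L^{2n/(n-2k)}(M)}^2\le K_0^2\int_M|\Delta_g^{k/2}u|^2\,dv_g+B_0\|u\|_{H^{k-1}(M)}^2 \]
holds for some $B_0$, where $K_0$ is the optimal Euclidean constant. Let $\delta(x,r)$ be the relative amount by which the volume of the ball $B_x(r)$ falls short of its Euclidean value. The condition is that $r^{-2}\delta(x,r)$ be bounded if $n\ge 2k+2$, and that $\int_0^1r^{-2}\delta(x,r)\,dr$ be bounded if $n=2k+1$. When the injectivity radius is positive, the inequality therefore always holds for $n=2k+1$, and it holds for $n\geq 2k+2$ if and only if the scalar curvature is bounded above. The criterion follows from a two-sided, scale-invariant estimate of the second best constant, valid for every real order $0<k<n/2$.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}
Throughout the paper, $(M,g)$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$. It need not be compact. We write $\Delta_g=-\operatorname{div}_g\nabla$, and for $0<k<n/2$ we let $H^k(M)$ be the domain of the self-adjoint operator $\Delta_g^{k/2}$. When $k$ is an integer, this is by \cite{Che73} the completion of $C_c^\infty(M)$ for the norm
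\[ \|u\|_{H^k(M)}^2:=\sum_{l=0}^k\int_M|\Delta_g^{l/2}u|^2\,dv_g, \]
where $\Delta_g^{l/2}u$ may be read as $\nabla\Delta_g^{(l-1)/2}u$ for odd $l$. Let $2^\sharp=\frac{2n}{n-2k}$, let $\xi$ be the flat metric of $\R^n$, and let $K_0=K_0(n,k)$ be the best constant in
\begin{equation}\label{eq:eucl}
\|u\|_{L^{2^\sharp}(\R^n)}^2\le K_0^2\|\Delta_\xi^{k/2}u\|_{L^2(\R^n)}^2 .
\end{equation}
For an integer $k$, we ask on which manifolds there exists $B_0>0$ such that
\begin{equation}\label{eq:opt}
\|u\|_{L^{2^\sharp}(M)}^2\le K_0^2\int_M|\Delta_g^{k/2}u|^2\,dv_g+B_0\|u\|_{H^{k-1}(M)}^2\qquad\forall\,u\in H^k(M).
\end{equation}

\begin{definition}[the volume deficit]
Let $V(x,r)$ be the volume of the geodesic ball $B_x(r)$, and $\omega_n$ that of the unit ball of $\R^n$. We set
\[ \delta(x,r):=\Big(1-\frac{V(x,r)}{\omega_nr^n}\Big)_+ . \]
\end{definition}

Under a lower Ricci bound, this quantity answers the question completely.

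\begin{theorem}\label{thm:main}
Let $(M,g)$ be complete with Ricci curvature bounded below, and let $k\ge1$ be an integer with $n>2k$.
\begin{enumerate}
\item If $n=2k+1$, then \eqref{eq:opt} holds for some $B_0$ if and only if
\[ \sup_{x\in M}\int_0^1\frac{\delta(x,r)}{r^2}\,dr<\infty . \]
\item If $n\ge2k+2$, then \eqref{eq:opt} holds for some $B_0$ if and only if
\[ \sup_{x\in M,\ r>0}\frac{\delta(x,r)}{r^2}<\infty . \]
Equivalently, the scalar curvature is bounded above and $\sup_x\delta(x,r)\to0$ as $r\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:inj}
Assume in addition that the injectivity radius $i_g$ is positive. If $n=2k+1$, then \eqref{eq:opt} always holds for some $B_0$. If $n\ge2k+2$, this is the case if and only if the scalar curvature is bounded above.
\end{corollary}

Neither the lower Ricci bound in Theorem \ref{thm:main} nor the scalar curvature condition in Corollary \ref{cor:inj} can be removed, see Propositions \ref{prop:ex1} and \ref{prop:ex2}.

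On closed manifolds, \eqref{eq:opt} was conjectured for $k=1$ by Aubin \cite{Aub76} and proved by Hebey and Vaugon \cite{HV96}. Hebey \cite{Heb03} obtained it for $k=2$. For general $k$, Mazumdar \cite{Maz16} proved it with $K_0^2+\eps$ in place of $K_0^2$, and the loss $\eps$ was removed by Carletti \cite{Car24} and, independently, by Zeitler \cite{Zei24}. Since $\delta(x,r)=O(r^2)$ on a closed manifold, Theorem \ref{thm:main} contains their result. Carletti and Robert \cite{CR25} later studied when the remainder can be reduced to the $L^2$ norm, again on closed manifolds.

Less was known without compactness. For $k=1$, Hebey and Vaugon \cite{HV95} proved \eqref{eq:opt} when $i_g>0$ and the curvature tensor and its covariant derivative are bounded. It is also classical that scalar curvature which is unbounded above is an obstruction for $k=1$ and $n\ge4$, see \cite{Heb99}. Recently Morpurgo, Nardulli and Qin \cite{MNQ26} obtained the sharp first-order inequality with unsquared norms, for all exponents, when the Ricci curvature is bounded and $i_g>0$. Related inequalities under a lower Ricci bound are proved by Morpurgo and Qin \cite{MQ26}. Farkas and Kaj\'ant\'o \cite{FK25} derive higher-order inequalities from a global isoperimetric inequality. In the opposite direction, volume bounds are deduced from Sobolev inequalities under nonnegative Ricci curvature in \cite{Led99,BK18}. We do not know of an earlier necessary and sufficient condition for \eqref{eq:opt}, even for $k=1$.

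Theorem \ref{thm:main} follows from a quantitative statement, in which $k$ need not be an integer. Let $\alpha_k(g)\in[0,\infty]$ be the infimum of the numbers $\alpha>0$ such that
\begin{equation}\label{eq:Sa}
\|u\|_{L^{2^\sharp}(M)}^2\le K_0^2\,\|(\Delta_g+\alpha)^{k/2}u\|_{L^2(M)}^2\qquad\forall\,u\in H^k(M).
\end{equation}
This is a version of the second best constant that respects scaling. Put $\gamma:=n-2k$ and
\[ \cD_k(g):=\begin{cases}\displaystyle\sup_{x\in M,\ r>0}r^{-2}\delta(x,r)&\text{if }\gamma\ge2,\\[2ex]
\displaystyle\sup_{x\in M}\Big(\int_0^\infty\delta(x,r)\,\frac{dr}{r^{1+\gamma}}\Big)^{2/\gamma}&\text{if }0<\gamma<2.\end{cases} \]

\begin{theorem}\label{thm:quant}
For every real $0<k<n/2$ there is $C=C(n,k)$ with the following property. If $(M,g)$ is complete and $\Ric_g\ge-\kappa g$ with $\kappa\ge0$, then, in $[0,\infty]$,
\[ C^{-1}\big(\cD_k(g)+\kappa\big)\le\alpha_k(g)+\kappa\le C\big(\cD_k(g)+\kappa\big). \]
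\end{theorem}

This adds to \cite{Car24,Zei24} on closed manifolds as well, since those papers give no estimate of the second constant. When $\Ric_g\ge0$, it determines $\alpha_k(g)$ up to a factor depending only on $n$ and $k$.

Let us outline the proof. The blow-up analysis of \cite{Car24,Zei24} expands an operator of order $2k$ in normal coordinates. Under our assumptions neither the curvature tensor nor its derivatives are controlled, so this is not available. We write instead the Euclidean extremal as a superposition of Gaussians, and replace each Gaussian by the heat kernel of $\Delta_g+\alpha$. The resulting bubble is close in spirit to that of \cite{Car24}, which is modelled on the Green's function. Comparison geometry bounds the error in its energy \emph{linearly} in the volume deficit at its centre. We then show that a function violating \eqref{eq:Sa} would be close to such a bubble, by concentration-compactness on varying spaces (compare \cite{NV24} for $k=1$). We conclude with the second variation argument of Bianchi and Egnell \cite{BE91}; an argument of this type was used on manifolds by Li and Ricciardi \cite{LR03}.

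Section \ref{sec:prelim} contains the Euclidean facts and the comparison estimates. The bubbles are studied in Section \ref{sec:bub}. The upper bound for $\alpha_k(g)$ is proved in Section \ref{sec:blow} and the lower bound in Section \ref{sec:test}. Section \ref{sec:concl} completes the proofs and gives the examples. Two volume estimates are proved in Appendix \ref{sec:app}.

\section{Preliminary results}\label{sec:prelim}
From now on $0<k<n/2$ is real, $p:=2^\sharp>2$ and $q:=\frac p{p-1}=\frac{2n}{n+2k}<2$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $k$. We write $\|\cdot\|_m$ for $L^m$ norms and omit the volume element in integrals. A radial function on $\R^n$ is identified with its profile. Once a point $z\in M$ is fixed, it is also regarded as a function of $r=d_g(z,\cdot)$ on $M$.

\subsection{The Euclidean bubble}
Let
\[ W_\mu(y):=c_{n,k}\Big(\frac{\mu}{\mu^2+|y|^2}\Big)^{\gamma/2},\qquad F_\mu:=W_\mu^{p-1},\qquad N:=\int_{\R^n}W_\mu^p, \]
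with $c_{n,k}>0$ chosen so that $\Delta_\xi^kW_\mu=F_\mu$. By Lieb's theorem \cite{Lie83}, the extremals of \eqref{eq:eucl} in the homogeneous Sobolev space $D^{k,2}(\R^n)$ are the multiples of the translates of the $W_\mu$. In particular
\begin{equation}\label{eq:N}
K_0^2=N^{2/p-1}=N^{1-2/q}.
\end{equation}
The extremals are nondegenerate in the following sense, see \cite{BE91,CFW13}. If $W$ is a translate of $W_\mu$, the quadratic form
\begin{equation}\label{eq:Q}
Q(v):=\|\Delta_\xi^{k/2}v\|_2^2-(p-1)\int_{\R^n}W^{p-2}v^2+\frac{p-2}N\Big(\int_{\R^n}W^{p-1}v\Big)^2
\end{equation}
is nonnegative on $D^{k,2}(\R^n)$, and it vanishes exactly on the $(n+2)$-dimensional space $\mathcal T_W$ spanned by $W,\partial_\mu W,\partial_1W,\dots,\partial_nW$.

Let $h_t(y):=(4\pi t)^{-n/2}e^{-|y|^2/4t}$. Euler's integral for the Gamma function gives
\[ W_\mu=\int_0^\infty h_t\,b_\mu(t)\,dt,\qquad F_\mu=\int_0^\infty h_t\,m_\mu(t)\,dt, \]
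where, for suitable positive constants $c_1$ and $c_2$,
\[ b_\mu(t):=c_1\mu^{\gamma/2}t^{k-1}e^{-\mu^2/4t},\qquad m_\mu(t):=c_2\mu^{\gamma/2+2k}t^{-k-1}e^{-\mu^2/4t}. \]
Taking the Fourier transform of $\Delta_\xi^kW_\mu=F_\mu$, we see that the Laplace transforms of these weights satisfy
\begin{equation}\label{eq:lap}
\lambda^k\,\widehat b_\mu(\lambda)=\widehat m_\mu(\lambda)\qquad\forall\,\lambda>0 .
\end{equation}

For $0<\mu\le1$ we define
\[ \eta(\mu):=\mu^\gamma\int_\mu^2r^{1-\gamma}\,dr,\qquad\rho_\mu(t):=\mu^\gamma t^{k-1}(\mu^2+t)^{-n/2}. \]
Thus $\eta(\mu)$ is comparable to $\mu^2$ if $\gamma>2$, to $\mu^2\log(2/\mu)$ if $\gamma=2$, and to $\mu^\gamma$ if $\gamma<2$. In all cases $\mu^n=o(\eta(\mu))$ as $\mu\to0$. Splitting the integrals at the scales $\mu$ and $1$ gives
\begin{equation}\label{eq:eta}
\int_0^\infty\min(1,t)\,\rho_\mu(t)\,dt+\int_{\R^n}\min(1,|y|^2)\,W_\mu^p\le C\eta(\mu).
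\end{equation}
We shall also use
\begin{equation}\label{eq:conv}
T^{-n/2}\int_0^Tb_\mu(t)\,m_\mu(T-t)\,dt\le C\rho_\mu(T).
\end{equation}
Indeed, for $t\ge T/2$ we have $b_\mu(t)\le C\mu^{\gamma/2}T^{k-1}e^{-\mu^2/8T}$, while $\int_0^\infty m_\mu=C\mu^{\gamma/2}$. For $t\le T/2$ we have $m_\mu(T-t)\le C\mu^{\gamma/2}T^{-1}e^{-\mu^2/8T}$, while $\int_0^Tb_\mu\le C\mu^{\gamma/2}T^k$. Finally $T^{-n/2}e^{-\mu^2/8T}\le C(\mu^2+T)^{-n/2}$.

\subsection{Volume and heat kernel comparison}
Assume $\Ric_g\ge-\kappa g$ and fix $z\in M$. Write $dv_g=J(r,\theta)r^{n-1}dr\,d\theta$ in polar coordinates at $z$, with $J=0$ beyond the cut locus. Before the cut locus, Bishop's inequality gives
\begin{equation}\label{eq:bishop}
\partial_r\log J\le\min\big(\kappa r/3,\sqrt{(n-1)\kappa}\big).
\end{equation}

\begin{definition}
We set
\[ \chi(r):=e^{-\kappa r^2/6},\qquad\sigma_z(r):=1-\frac1{n\omega_n}\int_{S^{n-1}}\chi(r)J(r,\theta)\,d\theta . \]
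\end{definition}

By \eqref{eq:bishop}, $\sigma_z$ is nondecreasing with values in $[0,1]$, and $\sigma_z(0^+)=0$. For radial $\phi\ge0$,
\begin{equation}\label{eq:polar}
\int_M\chi\,\phi=\int_{\R^n}(1-\sigma_z)\,\phi .
\end{equation}
Apply this to the indicator functions of the balls of radii $r$ and $2r$. We get $\delta(z,r)\le\sigma_z(r)$ and $(1-2^{-n})\sigma_z(r)\le\delta(z,2r)+1-\chi(2r)$. Hence
\begin{equation}\label{eq:sigdel}
\delta(z,r)\le\sigma_z(r)\le2\delta(z,2r)+\min(1,2\kappa r^2).
\end{equation}

Let $P_t=e^{-t\Delta_g}$ and let $G_t(x,y)$ be its kernel. Put
\[ w_t^z:=e^{-n\kappa t/3}\chi\,h_t\quad\text{on }M,\qquad\Theta_z(t):=\int_{\R^n}\sigma_zh_t+\frac{n\kappa t}3 . \]
The function $\Theta_z$ is nondecreasing. The next lemma is a form of the Cheeger--Yau comparison theorem \cite{CY81}; see \cite{LX11} for explicit lower bounds of this type.

\begin{lemma}\label{lem:heat}
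For all $s,t>0$ we have $P_t(\chi h_s)\ge e^{-n\kappa t/3}\chi h_{s+t}$. Moreover
\[ G_t(z,\cdot)\ge w_t^z\qquad\text{and}\qquad\int_M\big(G_t(z,\cdot)-w_t^z\big)\le\Theta_z(t). \]
\end{lemma}

\begin{proof}
The Laplacian comparison theorem gives $-\Delta_gr^2\le2n+\frac23\kappa r^2$ in the sense of distributions. With $w=w^z$ and $a=\frac1{4t}+\frac\kappa6$, it follows that
\[ (\partial_t+\Delta_g)w\le\Big(-\frac n{2t}-\frac{n\kappa}3+\frac{r^2}{4t^2}+2na+\frac23\kappa ar^2-4a^2r^2\Big)w=-\frac{\kappa r^2}{6t}\,w\le0 . \]
Since $w$ and its first derivatives have Gaussian decay, this may be tested against nonnegative functions in $H^1(M)$. So for $0\le\phi\in C_c^\infty(M)$ the function $\tau\mapsto\int_M(P_{t-\tau}\phi)w_{s+\tau}$ is nonincreasing. This gives $P_tw_s\ge w_{s+t}$, which is the first claim. Letting $s\to0$ gives the second. The third follows from $\int_MG_t(z,\cdot)\le1$, since $\int_Mw_t\ge1-\Theta_z(t)$ by \eqref{eq:polar}.
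\end{proof}

\section{Riemannian bubbles}\label{sec:bub}
In this section and the next we normalize $\alpha=1$. We write $L:=\Delta_g+1$ and $\|u\|:=\|L^{k/2}u\|_2$.

\begin{definition}\label{def:adm}
We call $(M,g)$ \emph{$\eps$-admissible} if $\Ric_g\ge-\kappa g$ for some $0\le\kappa\le\eps$ and, for every $z\in M$,
\[ \sup_{r>0}\frac{\sigma_z(r)}{r^2}\le\eps\quad\text{if }\gamma\ge2,\qquad\int_0^\infty\sigma_z(r)\frac{dr}{r^{1+\gamma}}\le\eps\quad\text{if }\gamma<2 . \]
\end{definition}

Let $(M,g)$ be $\eps$-admissible, with $\eps$ small in terms of $n$ and $k$. By monotonicity,
\begin{equation}\label{eq:sigsmall}
\sigma_z(r)\le2\eps\,r^{\min(2,\gamma)} .
\end{equation}
In particular $V(x,r)\ge c\min(1,r)^n$. Li and Yau \cite[Corollary 3.1]{LY86} proved that, with $d=d_g(x,y)$,
\[ G_t(x,y)\le C\,V(x,\sqrt t)^{-1/2}V(y,\sqrt t)^{-1/2}e^{C\kappa t-d^2/5t}. \]
Together with \eqref{eq:bishop}, this gives
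\begin{equation}\label{eq:LY}
e^{-t}G_t(x,y)\le Ct^{-n/2}e^{-t/2-d^2/5t}\le Ct^{-n/2}e^{-d/3-d^2/10t},\qquad J\le e^{r/3}.
\end{equation}

\begin{definition}
For $z\in M$ and $0<\mu\le1$ we define
\[ U_{z,\mu}:=\int_0^\infty e^{-t}G_t(z,\cdot)\,b_\mu(t)\,dt,\qquad\cF_{z,\mu}:=\int_0^\infty e^{-t}G_t(z,\cdot)\,m_\mu(t)\,dt . \]
\end{definition}

Both integrals converge in $L^2(M)$ and define positive functions that are jointly continuous in $(z,\mu,x)$. By \eqref{eq:lap} and the spectral theorem, $L^kU_{z,\mu}=\cF_{z,\mu}$. By \eqref{eq:LY},
\begin{equation}\label{eq:maj}
U_{z,\mu}\le Ce^{-r/3}W_\mu,\qquad\cF_{z,\mu}\le Ce^{-r/3}F_\mu,\qquad\int_{\{r>R\}}\big(U_{z,\mu}^p+\cF_{z,\mu}^q\big)\le C\frac{\mu^n}{R^n}.
\end{equation}
We now show that $U_{z,\mu}$ satisfies the optimal inequality with a margin of size $\eta(\mu)$, and that it solves the critical equation up to an error $o(\eta(\mu)^{1/2})$.

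\begin{proposition}\label{prop:bub}
There exist $\eps_0,\mu_0>0$, depending only on $n$ and $k$, such that if $(M,g)$ is $\eps_0$-admissible, $z\in M$ and $\mu\le\mu_0$, then $U=U_{z,\mu}$ and $\cF=\cF_{z,\mu}$ satisfy
\begin{gather}
K_0^2\|U\|^2-\|U\|_p^2\ge c\,\eta(\mu),\label{eq:margin}\\
\big|\|U\|_p^p-N\big|+\|\cF-U^{p-1}\|_q^q\le C\eta(\mu).\label{eq:error}
\end{gather}
\end{proposition}

\begin{proof}
Let $(M,g)$ be $\eps$-admissible. We drop the indices $z$ and $\mu$. Set $\beta:=1+n\kappa/3\in[1,2]$, and define on $\R^n$
\[ \bar U:=\int_0^\infty e^{-\beta t}h_t\,b(t)\,dt,\qquad\bar F:=\int_0^\infty e^{-\beta t}h_t\,m(t)\,dt=(\Delta_\xi+\beta)^k\bar U . \]
Then $\bar U\le W$ and $\bar F\le F$. By Lemma \ref{lem:heat}, $U\ge\chi\bar U$ and $\cF\ge\chi\bar F$ on $M$. Keeping only the times $t\le\mu^2+r^2$, we also get $\chi\bar U\ge cW$ and $\chi\bar F\ge cF$ for $r\le1$. Therefore
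\begin{equation}\label{eq:Xi}
\int_{\{r\le1\}}\Big(F\,(U-\chi\bar U)+W(\cF-\chi\bar F)\Big)\le C\,\Xi,\qquad\Xi:=\int_M\big(U\cF-\chi^2\bar U\bar F\big).
\end{equation}

\textbf{Step 1: $\Xi\le C\eps\eta$.} Write $T=t+t'$. By the semigroup property,
\[ \Xi=\int_0^\infty\!\!\int_0^\infty e^{-T}\Big(G_T(z,z)-\int_Mw_tw_{t'}\Big)b(t)m(t')\,dt\,dt' . \]
By Lemma \ref{lem:heat}, \eqref{eq:polar} and \eqref{eq:LY},
\begin{align*}
G_T(z,z)=\int_MG_{T/2}(z,\cdot)^2&\le\int_Mw_{T/2}^2+2\Theta(T/2)\sup G_{T/2}\\
&\le h_T(0)+CT^{-n/2}e^{T/2}\Theta(T).
\end{align*}
On the other hand $h_th_{t'}=h_T(0)h_\tau$ with $\tau=tt'/T\le T$, and $\int_{\R^n}(1-\chi)h_\tau\le n\kappa\tau/3$. So
\[ \int_Mw_tw_{t'}=e^{-n\kappa T/3}h_T(0)\int_{\R^n}\chi(1-\sigma)h_\tau\ge h_T(0)\big(1-2\Theta(T)\big). \]
With \eqref{eq:conv} we obtain
\[ \Xi\le C\int_0^\infty e^{-T/2}\Theta(T)\rho_\mu(T)\,dT. \]
If $\gamma\ge2$, then $\Theta(T)\le C\eps T$ and \eqref{eq:eta} gives the claim. If $\gamma<2$, the term $n\kappa T/3$ of $\Theta$ is treated in the same way, and the other term contributes at most
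\[ C\mu^\gamma\int_0^\infty T^{-1-\gamma/2}\int_{\R^n}\sigma h_T\,dT=C\mu^\gamma\int_0^\infty\sigma(r)\frac{dr}{r^{1+\gamma}}\le C\eps\eta . \]

\textbf{Step 2: proof of \eqref{eq:margin}.} Since $G_T(z,z)\ge e^{-n\kappa T/3}h_T(0)$,
\begin{equation}\label{eq:low}
\|U\|^2=\int_MU\cF\ge\int_{\R^n}\bar U\bar F=\|(\Delta_\xi+\beta)^{k/2}\bar U\|_2^2 .
\end{equation}
By \eqref{eq:maj}, $U^p\le(\chi\bar U)^p+CF(U-\chi\bar U)$. Hence \eqref{eq:polar}, \eqref{eq:maj} and \eqref{eq:Xi} give $\|U\|_p^p\le\|\bar U\|_p^p+C\Xi+C\mu^n$. Since $\|\bar U\|_p\ge c$, we deduce from \eqref{eq:eucl} that
\[ \|U\|_p^2\le K_0^2\|\Delta_\xi^{k/2}\bar U\|_2^2+C\eps\eta+C\mu^n . \]
The Fourier transform of $\bar U$ at $\zeta$ is $\widehat b(|\zeta|^2+\beta)$. For $\frac12\le|\zeta|\le\frac1\mu$ it is at least $c\mu^{\gamma/2}|\zeta|^{-2k}$, as one sees by keeping only $|\zeta|^{-2}\le t\le2|\zeta|^{-2}$. In the same range, $(|\zeta|^2+\beta)^k-|\zeta|^{2k}\ge c|\zeta|^{2k-2}$. Thus
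\[ \|(\Delta_\xi+\beta)^{k/2}\bar U\|_2^2-\|\Delta_\xi^{k/2}\bar U\|_2^2\ge c\mu^\gamma\int_{1/2}^{1/\mu}s^{\gamma-3}\,ds=c\,\eta . \]
Together these estimates prove \eqref{eq:margin} for small $\eps_0$ and $\mu_0$.

\textbf{Step 3: proof of \eqref{eq:error}.} By \eqref{eq:conv} and \eqref{eq:eta},
\[ \int_{\R^n}(WF-\bar U\bar F)=\int_0^\infty\!\!\int_0^\infty(1-e^{-\beta T})h_T(0)\,b(t)m(t')\,dt\,dt'\le C\eta . \]
The integrand on the left dominates both $F(W-\bar U)$ and $W(F-\bar F)$. Also $\int_{\R^n}(1-\chi)W^p\le C\eta$ by \eqref{eq:eta}. Combining this with \eqref{eq:Xi}, we get on $M$
\begin{equation}\label{eq:L1}
\int_{\{r\le1\}}\big(F|U-W|+W|\cF-F|\big)\le C\eta .
\end{equation}
By \eqref{eq:maj} we have the pointwise bounds
\[ |\cF-F|^q\le CW|\cF-F|,\qquad|U^{p-1}-F|^q+|U^p-W^p|\le CF|U-W| . \]
Finally, by \eqref{eq:polar} and \eqref{eq:low},
\[ N\ge\int_M\chi W^p\ge\int_M\chi^2\bar U\bar F=\|U\|^2-\Xi\ge N-C\eta, \]
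so $\int_{\{r\le1\}}W^p=N+O(\eta)$. Now \eqref{eq:error} follows from \eqref{eq:L1}, since the region $r>1$ contributes $O(\mu^n)$.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}
The aim of this section is the following result.

\begin{proposition}\label{prop:suff}
There exists $\eps_1=\eps_1(n,k)>0$ such that $\|u\|_p\le K_0\|u\|$ for all $u\in H^k(M)$, on every $\eps_1$-admissible manifold.
\end{proposition}

\subsection{A refined Sobolev inequality}
Let $S_t:=1-(1-e^{-tL})^n$. This is a linear combination of the operators $e^{-jtL}$, $1\le j\le n$, and by the spectral theorem
\begin{equation}\label{eq:St}
\|u-S_tu\|_2\le t^{k/2}\|u\| .
\end{equation}
The following is a version of the inequality of G\'erard, Meyer and Oru \cite{GMO97}.

\begin{lemma}\label{lem:refined}
Let $(M,g)$ be $\eps_0$-admissible, $u\in H^k(M)$, and $A:=\sup_{t>0}t^{\gamma/4}\|e^{-tL}u\|_\infty$. Then
\[ t^{\gamma/4}\|e^{-tL}u\|_\infty\le Ce^{-t/2}\|u\|\qquad\text{and}\qquad\|u\|_p^p\le CA^{p-2}\|u\|^2 . \]
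In particular $\|u\|_p\le C\|u\|$.
\end{lemma}

\begin{proof}
We have $L^{-k}=\Gamma(k)^{-1}\int_0^\infty s^{k-1}e^{-sL}ds$. By the Cauchy--Schwarz inequality and \eqref{eq:LY},
\[ |e^{-tL}u(x)|^2\le\frac{\|u\|^2}{\Gamma(k)}\int_0^\infty s^{k-1}e^{-2t-s}G_{2t+s}(x,x)\,ds\le Ct^{-\gamma/2}e^{-t}\|u\|^2 . \]
Next, if $s=2^{n+1}At^{-\gamma/4}$, then $|S_tu|\le s/2$, so the set $\{|u|>s\}$ has volume at most $4s^{-2}\|u-S_tu\|_2^2$. Integrate against $ps^{p-1}ds$. Since $(p-2)\gamma/4=k$, the spectral theorem gives
\[ \|u\|_p^p\le CA^{p-2}\int_0^\infty t^{-k-1}\|(1-e^{-tL})^nu\|_2^2\,dt=CA^{p-2}\|u\|^2 .\qedhere \]
\end{proof}

\subsection{Convergence on varying manifolds}\label{sec:conv}
Let $(M_i,g_i)$ be $\eps_i$-admissible with $\eps_i\to0$. Let $x_i\in M_i$, and let $\mu_i>0$ satisfy $\mu_i^2\to a\in[0,\infty)$. We use the metric $\tilde g_i:=\mu_i^{-2}g_i$, with distance $d_i$ and volume $dv_i$, and we put
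\[ L_i:=\Delta_{\tilde g_i}+\mu_i^2,\qquad\|u\|_i:=\|L_i^{k/2}u\|_2,\qquad L_\infty:=\Delta_\xi+a . \]
The map $u\mapsto\mu_i^{\gamma/2}u$ carries the norms $\|\cdot\|$ and $\|\cdot\|_p$ of $g_i$ to the norms $\|\cdot\|_i$ and $\|\cdot\|_p$ of $\tilde g_i$.

We need the following theorem. For every $\theta>0$ there is $\theta'>0$ such that, if $\Ric_g\ge-\theta'g$ and $\delta(x,1/\theta')\le\theta'$, then some homeomorphism from $B_x(1)$ onto an open subset of $\R^n$ containing $B_0(1-\theta)$ sends $x$ to $0$ and changes distances by at most $\theta$. This combines Colding's almost maximal volume theorem \cite{Col97} with the Reifenberg theorem of Cheeger and Colding \cite{CC97}, in the form \cite[Theorem 7.10]{CJN21}.

By \eqref{eq:sigsmall}, rescaling and a diagonal argument, we may therefore identify Euclidean balls $B_0(R_i)$, with $R_i\to\infty$, homeomorphically with open subsets of $M_i$ so that the following holds. We have $x_i=0$, each $d_i$-ball of fixed radius about $x_i$ eventually lies in $B_0(R_i)$, and $d_i(y,y')-|y-y'|\to0$ uniformly on $B_0(R_i)$. The volume of any $d_i$-ball of radius $r$ tends to $\omega_nr^n$, so $dv_i\to dy$ against $C_c(\R^n)$. We regard functions in $C_c(\R^n)$ as functions on $M_i$ for large $i$.

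\begin{definition}
Functions $f_i$ on $M_i$ converge \emph{strongly in $L^m$} to $f\in C(\R^n)$ if $f_i\to f$ locally uniformly and
\[ \lim_{R\to\infty}\limsup_{i\to\infty}\int_{\{d_i(x_i,\cdot)>R\}}|f_i|^m\,dv_i=0 . \]
\end{definition}

Let $E_t^i$ be the kernel of $e^{-tL_i}$, and set
\[ U_{y,\tau}^i:=\int_0^\infty E_t^i(y,\cdot)\,b_\tau(t)\,dt,\qquad\cF_{y,\tau}^i:=\int_0^\infty E_t^i(y,\cdot)\,m_\tau(t)\,dt=L_i^kU_{y,\tau}^i . \]
When $\tau\mu_i\le1$, $U_{y,\tau}^i$ is the rescaling of the bubble $U_{y,\tau\mu_i}$ of $(M_i,g_i)$.

\begin{lemma}\label{lem:strong}
Let $y_i\to y$, $\tau_i\to\tau>0$, $t>0$ and $\psi\in C_c(\R^n)$. Then
\begin{align*}
E_t^i(y_i,\cdot)&\to e^{-at}h_t(\cdot-y),&\cF_{y_i,\tau_i}^i&\to F_\tau(\cdot-y)&&\text{strongly in }L^q,\\
L_i^{-k}\psi&\to L_\infty^{-k}\psi,&U_{y_i,\tau_i}^i&\to W_\tau(\cdot-y)&&\text{strongly in }L^p.
\end{align*}
\end{lemma}

\begin{proof}
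After rescaling, \eqref{eq:LY} reads
\begin{equation}\label{eq:LYi}
E_t^i\le Ct^{-n/2}e^{-\mu_id_i/3-d_i^2/10t},\qquad J\le e^{\mu_ir/3}.
\end{equation}
Apply Lemma \ref{lem:heat} to $\tilde g_i$. By \eqref{eq:sigsmall}, $\sup_z\Theta_z(t)\to0$ for these metrics. Hence, by the semigroup property and \eqref{eq:LYi}, if $y_i'\to y'$ then
\[ e^{\mu_i^2t}E_t^i(y_i,y_i')=\int_{M_i}w_{t/2}^{y_i}w_{t/2}^{y_i'}\,dv_i+o(1)\longrightarrow h_t(y-y'). \]
Here we used the convergence of $d_i$ and $dv_i$ on compact sets, and \eqref{eq:polar} for the tails. The other three sequences converge locally uniformly by dominated convergence in $t$, since $E_t^i\le Ct^{-n/2}$ and $|e^{-tL_i}\psi|\le C_\psi\min(1,t^{-n/2})$. All the tail conditions follow from \eqref{eq:LYi} as in \eqref{eq:maj}. For instance, $|L_i^{-k}\psi|\le C_\psi(1+r)^{-\gamma}e^{-\mu_ir/3}$ with $r=d_i(x_i,\cdot)$.
\end{proof}

\begin{lemma}\label{lem:weak}
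Let $u_i\in H^k(M_i)$ with $\|u_i\|_i$ bounded. Along a subsequence, there is $u\in D^{k,2}(\R^n)$ such that
\[ \|u\|_p\le\liminf\|u_i\|_p,\qquad\|L_\infty^{k/2}u\|_2\le\liminf\|u_i\|_i, \]
and such that
\begin{equation}\label{eq:weak}
\int_{M_i}f_i\,\Psi(u_i)\,dv_i\to\int_{\R^n}f\,\Psi(u)
\end{equation}
whenever $f_i\to f$ strongly in $L^m$ and $(\Psi(s),m)$ is one of the pairs $(s,q)$, $(s^2,\frac p{p-2})$, $(|s|^{p-2}s,p)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:refined}, $\|u_i\|_p$ is bounded. So, along a subsequence, $u_i\,dv_i\to u\,dy$ against $C_c(\R^n)$, with $\|u\|_p\le\liminf\|u_i\|_p$. By H\"older's inequality it suffices to prove \eqref{eq:weak} for $f_i=f\in C_c(\R^n)$. This settles the case $\Psi(s)=s$.

By that case and Lemma \ref{lem:strong}, $e^{-tL_i}u_i\to e^{-tL_\infty}u$ locally uniformly for each $t$. Hence $S_tu_i\to S_tu$ locally uniformly, where $S_t$ is formed with $L_i$ and $L_\infty$ respectively. As $t\to0$ we have $S_tu\to u$ in $L^p$. By \eqref{eq:St} and interpolation with the $L^p$ bound, we also have $\sup_i\|u_i-S_tu_i\|_l\to0$ for $2\le l<p$. Since each $\Psi$ is a power of degree less than $p$, \eqref{eq:weak} follows.

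Finally, for $\psi\in C_c(\R^n)$ we have $(\int u_i\psi\,dv_i)^2\le\|u_i\|_i^2\int\psi L_i^{-k}\psi\,dv_i$. Passing to the limit gives $|\int u\psi|\le\liminf\|u_i\|_i\,\|L_\infty^{-k/2}\psi\|_2$, and the remaining claims follow by duality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}
Suppose that the proposition is false. Then there are $\eps_i$-admissible manifolds $(M_i,g_i)$, with $\eps_i\to0$, on which the best constant $K_i$ in $\|u\|_p\le K_i\|u\|$ exceeds $K_0$. We pass to subsequences freely. By Lemma \ref{lem:refined} we may assume $K_i\to K\in[K_0,\infty)$. Choose $u_i$ with
\begin{equation}\label{eq:contra}
\|u_i\|_p=1>K_0\|u_i\|,\qquad\|u_i\|\to1/K .
\end{equation}

\textbf{Step 1: concentration.} By Lemma \ref{lem:refined} there are points $x_i\in M_i$ and a bounded sequence $\mu_i>0$ such that $\mu_i^{\gamma/2}|e^{-\mu_i^2L}u_i(x_i)|\ge c$. We rescale as in Section \ref{sec:conv}, and still write $u_i$ for $\mu_i^{\gamma/2}u_i$. Let $u$ be given by Lemma \ref{lem:weak}. Since $|e^{-L_i}u_i(0)|\ge c$, we have $0<\|u\|_p\le1$.

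Put $f_i:=|u_i|^{p-2}u_i$ and $f:=|u|^{p-2}u$. By duality $\|L_i^{-k}f_i\|_i\le K_i$, and so
\[ \|u_i-K_i^{-2}L_i^{-k}f_i\|_i^2\le\|u_i\|_i^2-2K_i^{-2}+K_i^{-2}\to0 . \]
Take the scalar product with $L_i^{-k}\psi$, where $\psi\in C_c(\R^n)$. By Lemmas \ref{lem:strong} and \ref{lem:weak} we get $K^2\int u\psi=\int fL_\infty^{-k}\psi$. By density this holds for $\psi=f\in L^q$. The dual form of \eqref{eq:eucl} then gives
\[ K^2\|u\|_p^p=\int_{\R^n}f(\Delta_\xi+a)^{-k}f\le\int_{\R^n}f\Delta_\xi^{-k}f\le K_0^2\|u\|_p^{2p-2}\le K^2\|u\|_p^p . \]
Equality holds throughout. Hence $a=0$, $K=K_0$ and $\|u\|_p=1$. Since $\|\Delta_\xi^{k/2}u\|_2\le1/K_0$, the function $u$ is an extremal. After multiplying $u_i$ by $\pm N^{1/p}$ and using \eqref{eq:N}, we have
\[ \mu_i\to0,\qquad u=W:=W_{\tau_0}(\cdot-y_0),\qquad\|u_i\|_i^2\to N . \]

\textbf{Step 2: choice of the bubble.} Choose $\psi_1,\dots,\psi_{n+2}\in C_c(\R^n)$ such that $v\mapsto(\int v\psi_j)_j$ is an isomorphism from $\mathcal T_W$ onto $\R^{n+2}$. For $(\lambda,y,\tau)$ near $(1,y_0,\tau_0)$, define
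\[ \Lambda_i(\lambda,y,\tau):=\Big(\int_{M_i}(\lambda U_{y,\tau}^i-u_i)\,\psi_j\,dv_i\Big)_{1\le j\le n+2}. \]
These maps are continuous, because our charts are homeomorphisms. By Lemma \ref{lem:strong} they converge locally uniformly to the smooth map
\[ \Lambda(\lambda,y,\tau):=\Big(\int_{\R^n}\big(\lambda W_\tau(\cdot-y)-W\big)\psi_j\Big)_{1\le j\le n+2}, \]
which has a nondegenerate zero at $(1,y_0,\tau_0)$. By the stability of the Brouwer degree, $\Lambda_i$ has zeros $(\lambda_i,y_i,\tau_i)\to(1,y_0,\tau_0)$. Put
\[ U_i:=U_{y_i,\tau_i}^i,\qquad\cF_i:=\cF_{y_i,\tau_i}^i,\qquad v_i:=\lambda_i^{-1}u_i-U_i,\qquad s_i:=\|v_i\|_i . \]
Then $\int v_i\psi_j\,dv_i=0$ for all $j$, and by Lemmas \ref{lem:strong} and \ref{lem:weak}
\[ s_i^2=\lambda_i^{-2}\|u_i\|_i^2-2\lambda_i^{-1}\int_{M_i}u_i\cF_i+\int_{M_i}U_i\cF_i\to N-2N+N=0 . \]
By scale invariance, $U_i$ satisfies \eqref{eq:margin} and \eqref{eq:error} with $\eta_i:=\eta(\tau_i\mu_i)\to0$. In particular $s_i>0$, by \eqref{eq:contra}.

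\textbf{Step 3: contradiction.} Let $\phi$ be the limit of $v_i/s_i$ given by Lemma \ref{lem:weak}. Then $\|\Delta_\xi^{k/2}\phi\|_2\le1$, and $\int\phi\psi_j=0$ for all $j$. So either $\phi=0$ or $\phi\notin\mathcal T_W$. In both cases, with $Q$ as in \eqref{eq:Q},
\[ \vartheta:=1-\|\Delta_\xi^{k/2}\phi\|_2^2+Q(\phi)>0 . \]
Let $N_i:=\|U_i\|_p^p$. Since $p>2$ and $\|v_i\|_p\le Cs_i$, Taylor's formula gives
\begin{multline*}
\|U_i+v_i\|_p^2=\|U_i\|_p^2+N_i^{2/p-1}\Big[2\int_{M_i}U_i^{p-1}v_i+(p-1)\int_{M_i}U_i^{p-2}v_i^2\\
-\frac{p-2}{N_i}\Big(\int_{M_i}U_i^{p-1}v_i\Big)^2\Big]+O\big(s_i^{\min(p,3)}\big).
\end{multline*}
Also $\|U_i+v_i\|_i^2=\|U_i\|_i^2+2\int\cF_iv_i+s_i^2$, and $N_i^{2/p-1}=K_0^2+O(\eta_i)$ by \eqref{eq:N} and \eqref{eq:error}. We use \eqref{eq:margin} for the terms of order zero in $v_i$, \eqref{eq:error} for the linear terms, and \eqref{eq:weak} for the quadratic terms. The result is
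\[ K_0^2\|U_i+v_i\|_i^2-\|U_i+v_i\|_p^2\ge c\,\eta_i-C\eta_i^{1/q}s_i+\big(K_0^2\vartheta+o(1)\big)s_i^2 . \]
Since $q<2$, we have $\eta_i^{1/q}=o(\eta_i^{1/2})$, so the right-hand side is positive for large $i$. As $U_i+v_i$ is a multiple of $u_i$, this contradicts \eqref{eq:contra}.\qed

\section{Test-function estimates}\label{sec:test}
We now prove the converse. Like Ledoux \cite{Led99}, we use functions of the distance to a point. We insert them in the dual inequality, where they need not be differentiated.

\begin{proposition}\label{prop:nec}
If $\Ric_g\ge-\kappa g$ with $0\le\kappa\le1$, and if \eqref{eq:Sa} holds with $\alpha=1$, then $\cD_k(g)\le C$.
\end{proposition}

\begin{proof}
Fix $z\in M$ and $0<\mu\le1$. Write $\sigma=\sigma_z$, $F=F_\mu$, $\eta=\eta(\mu)$, $\beta=1+n\kappa/3$ and $F^t:=h_t*F$. Let $f:=\chi F\in L^1(M)\cap L^\infty(M)$, and let
\[ A(\mu):=\int_{\R^n}\sigma W_\mu^p,\qquad Z:=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}e^{-\beta t}F^t\,dt\le W_\mu . \]
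Since $t^{k-1}\int_{\R^n}FF^t\le C\rho_\mu(t)$, we get from \eqref{eq:eta} that
\begin{equation}\label{eq:Z}
\int_{\R^n}FZ\ge N-C\eta,\qquad\int_{\R^n}(\sigma+1-\chi)FZ\le A+C\eta .
\end{equation}
By the dual form of \eqref{eq:Sa}, together with \eqref{eq:polar} and \eqref{eq:N},
\begin{equation}\label{eq:dual}
\frac1{\Gamma(k)}\int_0^\infty t^{k-1}e^{-t}\int_MfP_tf\,dt\le K_0^2\|f\|_q^2\le N\Big(1-\frac AN\Big)^{2/q}.
\end{equation}
Each $F^s$ is a positive superposition of Gaussians, and so is $F^0=F$. Hence Lemma \ref{lem:heat} gives
\begin{equation}\label{eq:PF}
P_t(\chi F^s)\ge e^{-n\kappa t/3}\chi F^{s+t}\qquad\forall\,s\ge0,\ t>0 .
\end{equation}

\textbf{Step 1.} By \eqref{eq:PF} with $s=0$ and by \eqref{eq:Z}, the left-hand side of \eqref{eq:dual} is at least $\int_{\R^n}\chi(1-\sigma)FZ\ge N-A-C\eta$. Thus $X:=1-A/N\in[0,1]$ satisfies
\[ X(1-X^{2k/n})\le C\eta(\mu). \]
This excludes the value $X=1/2$ for $\mu\le\mu_1$, where $\mu_1=\mu_1(n,k)$. Since $X$ is continuous in $\mu$ and tends to $1$ as $\mu\to0$, we have $X>1/2$, and so $A\le C\eta$, for $\mu\le\mu_1$. For $\mu_1\le\mu\le1$ the same bound follows from $A\le N$. Since $\sigma$ is nondecreasing, we obtain
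\begin{equation}\label{eq:nec1}
\sigma(\mu)\le CA(\mu)\le C\eta(\mu)\qquad\forall\,\mu\le1 .
\end{equation}

\textbf{Step 2.} Let $\psi:=e^{-n\kappa t/6}\chi F^{t/2}$ on $M$. By \eqref{eq:PF} and \eqref{eq:polar},
\begin{align*}
\int_MfP_tf&=\|P_{t/2}f\|_2^2\ge2\int_MfP_{t/2}\psi-\int_M\psi^2\\
&\ge e^{-n\kappa t/3}\int_{\R^n}\Big(2\chi(1-\sigma)FF^t-(1-\sigma)(F^{t/2})^2\Big)\\
&\ge e^{-n\kappa t/3}\int_{\R^n}\Big(FF^t-2(\sigma+1-\chi)FF^t+\sigma\,(F^{t/2})^2\Big).
\end{align*}
Insert this in \eqref{eq:dual}, whose right-hand side is at most $N$. By \eqref{eq:Z} and \eqref{eq:nec1},
\[ \int_0^1t^{k-1}\int_{\R^n}\sigma\,(F^{t/2})^2\,dt\le C\eta . \]
For $\mu\le\sqrt t\le|y|\le2\sqrt t$ we have $F^{t/2}(y)\ge c\mu^{\gamma/2}t^{-n/2}$. So the inner integral is at least $c\mu^\gamma t^{-n/2}\sigma(\sqrt t)$ for $t\ge\mu^2$, and therefore
\begin{equation}\label{eq:nec2}
\int_\mu^1\sigma(r)\frac{dr}{r^{1+\gamma}}\le C\int_\mu^2r^{1-\gamma}\,dr .
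\end{equation}

\textbf{Step 3.} Recall that $\delta(z,\cdot)\le\sigma\le1$. If $\gamma>2$, the proposition follows from \eqref{eq:nec1}. If $\gamma<2$, it follows by letting $\mu\to0$ in \eqref{eq:nec2}. Let $\gamma=2$. At the fixed point $z$,
\begin{equation}\label{eq:scal}
\frac{V(z,r)}{\omega_nr^n}=1-\frac{\Scal_g(z)}{6(n+2)}r^2+o(r^2)\qquad\text{as }r\to0 .
\end{equation}
Dividing \eqref{eq:nec2} by $\log(2/\mu)$ and letting $\mu\to0$, we find $\Scal_g(z)\le C$. This holds for all $z$, so $|\Ric_g|\le C$. By \eqref{eq:nec1}, Lemma \ref{lem:bdric} applies with a radius $\varrho$ depending only on $n$ and $k$. It gives $\delta(z,r)\le Cr^2$.
\end{proof}

\section{The optimal constant on complete manifolds}\label{sec:concl}
\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Replacing $g$ by $\lambda g$ divides $\alpha_k$, $\cD_k$ and $\kappa$ by $\lambda$. If $\alpha>\alpha_k(g)$, we apply Proposition \ref{prop:nec} to $(\alpha+\kappa)g$ and get $\cD_k(g)\le C(\alpha+\kappa)$. This proves the first inequality.

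By \eqref{eq:sigdel} there is $\eps_2=\eps_2(n,k)>0$ such that every manifold with $\cD_k+\kappa\le\eps_2$ is $\eps_1$-admissible. If $\lambda>(\cD_k(g)+\kappa)/\eps_2$, we apply Proposition \ref{prop:suff} to $\lambda g$ and get $\alpha_k(g)\le\lambda$. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an integer $k$,
\[ \|(\Delta_g+\alpha)^{k/2}u\|_2^2=\sum_{l=0}^k\binom kl\alpha^{k-l}\|\Delta_g^{l/2}u\|_2^2 . \]
So \eqref{eq:Sa} implies \eqref{eq:opt} with $B_0=K_0^2((1+\alpha)^k-1)$, and \eqref{eq:opt} implies \eqref{eq:Sa} with $\alpha=\max(1,B_0/K_0^2)$. By Theorem \ref{thm:quant}, \eqref{eq:opt} holds for some $B_0$ if and only if $\cD_k(g)<\infty$. Since $\delta\le1$, this is the stated criterion in both cases.

It remains to prove the last assertion of (2). If $r^{-2}\delta$ is bounded, then $\sup_x\delta(x,r)\to0$, and $\Scal_g$ is bounded above by \eqref{eq:scal}. Conversely, an upper bound on $\Scal_g$ and a lower bound on $\Ric_g$ imply that $\Ric_g$ is bounded, and Lemma \ref{lem:bdric} applies.
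\end{proof}

Corollary \ref{cor:inj} follows from Theorem \ref{thm:main} and the next statement, which holds for all real orders.

\begin{corollary}\label{cor:quant}
Let $0<k<n/2$, $\Ric_g\ge-\kappa g$ with $\kappa\ge0$, and $i_g>0$. Then
\[ \alpha_k(g)\le C\begin{cases}\kappa+i_g^{-2}&\text{if }n\le2k+1,\\ \kappa+i_g^{-2}+\sup_M(\Scal_g)_+&\text{if }n>2k+1.\end{cases} \]
\end{corollary}

\begin{proof}
By scaling and Theorem \ref{thm:quant}, it suffices to prove $\cD_k(g)\le C$ when the quantity after the brace is at most $1/25$. Lemma \ref{lem:inj} then gives $\int_0^1\sigma_z(r)r^{-2}dr\le C$, which is enough if $\gamma\le1$. By monotonicity it also gives $\delta(z,r)\le Cr$. If $\gamma>1$, we have in addition $|\Ric_g|\le C$. Then Lemma \ref{lem:bdric} gives $\delta(z,r)\le Cr^2$, and so $\cD_k(g)\le C$.
\end{proof}

\subsection{Optimality of the assumptions}
The threshold $n=2k+1$ in Corollary \ref{cor:quant} is exact, also among real orders.

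\begin{proposition}\label{prop:ex1}
If $n>2k+1$, there is a complete metric $g$ on $\R^n$ with Ricci curvature bounded below, $i_g>0$ and $\alpha_k(g)=\infty$.
\end{proposition}

\begin{proof}
Fix $1<\theta<\min(2,\gamma)$, points $y_j=(10j,0,\dots,0)$, and $\psi\in C_c^\infty(B_0(2))$ equal to $1$ on $B_0(1)$. Constants may depend on $\theta$ and $\psi$. Let $g=e^{2\phi}\xi$ with
\[ \phi(y):=-\sum_{j\ge1}\psi(y-y_j)\big(j^{-2}+|y-y_j|^2\big)^{\theta/2}. \]
Then $\phi$ is bounded in $C^1$ and $\nabla^2\phi\le C\xi$. Since
\[ \Ric_g=-(n-2)\nabla^2\phi-(\tr\nabla^2\phi)\,\xi+O(|\nabla\phi|^2), \]
the Ricci curvature is bounded below.

The Christoffel symbols are bounded. So geodesics shorter than a fixed length are uniformly bi-Lipschitz curves in $\R^n$, and in particular they are not loops. The curvature tensor is bounded by $C+C\min_j|y-y_j|^{\,\theta-2}$ in the sense that the power is applied to the distance to the nearest $y_j$. Since $\theta>1$, its integral along such a geodesic is at most $C$. A Jacobi field $Y$ vanishing at both ends of a short geodesic of length $\ell$ thus satisfies $\int|Y'|^2\le C\sup|Y|^2\le C\ell\int|Y'|^2$. This forces $Y=0$ for small $\ell$. By Klingenberg's lemma, $i_g>0$.

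Near $y_j$ the metrics converge uniformly, after translation, to $e^{-2|y|^\theta}\xi$. For this metric the set $\{|y|<s\}$ is a ball of radius $s(1-\frac{s^\theta}{1+\theta}+o(s^\theta))$ and of volume $\omega_ns^n(1-\frac{n^2s^\theta}{n+\theta}+o(s^\theta))$. Since $\frac{n^2}{n+\theta}>\frac n{1+\theta}$, we get $\lim_j\delta(y_j,r)\ge cr^\theta$ for small $r$. Hence $\cD_k(g)=\infty$, by Fatou's lemma if $\gamma<2$, and Theorem \ref{thm:quant} applies.
\end{proof}

Without a lower Ricci bound the volume condition is no longer sufficient. That volume growth alone does not imply Sobolev inequalities is a familiar phenomenon, see for instance \cite{CL94}. The point of the next example is that the deficit vanishes identically.

\begin{proposition}\label{prop:ex2}
Let $k\ge1$ be an integer and $n>2k$. There is a complete connected $n$-manifold with $\delta\equiv0$ on which $H^k(M)$ does not embed in $L^{2^\sharp}(M)$.
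\end{proposition}

\begin{proof}
Constants in this proof may depend on the fixed surfaces and tori. Let $T$ be the increasing union of finite complete binary trees, each being one of the two main branches of the next. Every ball of radius $2l$ in $T$ has at least $2^l$ vertices. A proper colouring of the edges with three colours defines three involutions of the vertex set. Cut a closed hyperbolic surface of genus three along three disjoint simple closed geodesics with connected complement. Glue copies of the result, indexed by the vertices of $T$, according to the three involutions. We obtain a connected cover $\Sigma_0$ whose balls of radius $s\ge1$ have area at least $ce^{cs}$.

Surface groups are residually finite, so $\Sigma_0$ has connected finite covers $\Sigma$ with arbitrarily large injectivity radius. Areas of balls can only increase in a cover. We may therefore choose $\Sigma$ so that, for all $s>0$, its balls of radius $s$ have area at least $\pi s^2(1+s^2/12)$. Let $(M,g_0)$ be the product of $\Sigma$ with a cubic flat torus of dimension $n-2$ and large side. We use Fubini's theorem for radii below half the side, and the exponential growth for larger radii. This gives, for some $c>0$,
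\[ V_{g_0}(x,s)\ge\omega_ns^n\cosh(cs)\qquad\forall\,x\in M,\ s>0 . \]

We claim that $\delta\equiv0$ for every metric $g=e^{2\phi}g_0$ with $|\nabla^l\phi|_{g_0}\le\eps$ for $1\le l\le5$, if $\eps$ is small. By scaling we may assume that $\phi$ vanishes at the centre $x$. Near $x$, the metric $g$ then has uniformly bounded geometry and $\Scal_g\le-1$. By \eqref{eq:scal}, $\delta(x,r)=0$ for $r\le r_0$, with $r_0$ independent of $x$ and $\eps$. For $r=se^{\eps s}\ge r_0$, the $g$-ball of radius $r$ contains the $g_0$-ball of radius $s$, so
\[ V_g(x,r)\ge\omega_nr^n\,e^{-2n\eps s}\cosh(cs)\ge\omega_nr^n \]
when $\eps$ is small. This proves the claim.

For each height, $T$ contains infinitely many disjoint finite subtrees that are cut off by a single edge. Smoothing the indicator functions of the corresponding regions of $M$ gives $u_j\in C_c^\infty(M)$ such that, for $g_0$, $\|\Delta^{k/2}u_j\|_2\le C$ and $\|u_j\|_p\to\infty$. Choose a compactly supported $\phi_j$ that satisfies the derivative bounds above and equals a constant $-\Lambda_j$ near the support of $u_j$. This change of metric preserves $\|\Delta^{k/2}u_j\|_2/\|u_j\|_p$. It makes $\|u_j\|_{H^{k-1}}/\|u_j\|_p\le1/j$ once $\Lambda_j$ is large in terms of the height. Choosing the subtrees far apart, we may assume that the supports of the $\phi_j$ are at mutual distance at least $1$. Then $g=e^{2\sum_j\phi_j}g_0$ is complete, $\delta\equiv0$, and $\|u_j\|_{H^k}/\|u_j\|_p\to0$.
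\end{proof}

\appendix
\section{Technical results}\label{sec:app}
In this appendix all constants depend only on $n$.

\subsection{Volumes under a two-sided Ricci bound}

\begin{lemma}\label{lem:bdric}
There is $\eps_n>0$ with the following property. Suppose that $|\Ric_g|\le\varrho^{-2}$, and that $\delta(x,r)\le\eps_n$ for all $x\in M$ and $r\le\varrho$. Then $\delta(x,r)\le Cr^2/\varrho^2$ for all $x\in M$ and $r>0$.
\end{lemma}

\begin{proof}
We may assume $\varrho=1$. By Anderson's harmonic radius estimate for balls of almost maximal volume \cite[Section 3]{And90}, each $x$ is the centre of a harmonic chart of radius $r_0(n)$ in which $g$ is uniformly elliptic and uniformly bounded in $C^1$. After a linear change of coordinates, $g=\xi+\mathsf h$ with $\mathsf h(0)=0$ and $|\partial\mathsf h|\le C$. It suffices to consider small $r$.

Let $\mathsf h_{rr}(y):=\mathsf h_y(\theta,\theta)$ with $\theta=y/|y|$. Let $a(t)$ and $b(t)$ be the means of $\mathsf h_{rr}$ and of $\tr\mathsf h-\mathsf h_{rr}$ over the sphere $|y|=t$, and put $m(t):=tb(t)-(n-1)\int_0^ta$. Measuring the length of straight segments, we see that $B_x(r)$ contains all points $t\theta$ with
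\[ 0\le t<r-\frac12\int_0^r\mathsf h_{rr}(s\theta)\,ds-Cr^3 . \]
Since $dv_g=(1+\frac12\tr\mathsf h+O(r^2))\,dy$ there,
\begin{align*}
\frac{V(x,r)}{n\omega_n}&\ge\frac{r^n}n+\frac12\int_0^r(a+b)t^{n-1}dt-\frac{r^{n-1}}2\int_0^ra\,dt-Cr^{n+2}\\
&=\frac{r^n}n+\frac12\int_0^rt^{n-2}m(t)\,dt-Cr^{n+2}.
\end{align*}
It remains to show that $m(t)=O(t^3)$. The field $X^l:=g^{ij}\Gamma_{ij}^l-g^{il}\Gamma_{ij}^j$ satisfies $\partial_lX^l=\Scal_g+O(|\partial\mathsf h|^2)=O(1)$. So the mean of $X\cdot\theta$ over $|y|=t$ is $O(t)$. Moreover $X^l=\partial_j\mathsf h_{lj}-\partial_l\mathsf h_{jj}+O(t)$, and the mean of $(\partial_j\mathsf h_{lj}-\partial_l\mathsf h_{jj})\theta_l$ equals
\[ \Big(a'+\frac{(n-1)a-b}t\Big)-(a'+b')=-\frac{m'(t)}t . \]
Hence $m'(t)=O(t^2)$. Since $m(0)=0$, the lemma follows.
\end{proof}

\subsection{Volumes under a lower bound on the injectivity radius}
The use of the Riccati equation below follows ideas of Brocks \cite{Bro94} and of Dai and Wei \cite{DW95}.

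\begin{lemma}\label{lem:inj}
If $\Ric_g\ge-\kappa g$ with $0\le\kappa\le1$, and $i_g\ge5$, then $\int_0^1\sigma_z(r)r^{-2}dr\le C$ for all $z\in M$.
\end{lemma}

\begin{proof}
Let $\mathsf c:[-2,2]\to M$ be a unit speed geodesic with $\mathsf c(0)=z$. We work in a parallel frame of its normal bundle, and let $R$ be the Jacobi curvature operator, so that $\tr R\ge-1$. Let $S$ and $A$ be the shape operators of the spheres centred at $\mathsf c(-2)$ and at $z$. Both solve the Riccati equation $S'+S^2+R=0$.

Take $\phi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$. Then
\[ \int\phi^2\big(|S|^2+\tr R\big)=2\int\phi\phi'\tr S\le\frac12\int\phi^2|S|^2+C . \]
Hence $\int_0^1|S|^2\le C$ and $\int_0^1\tr R\le C$.

Let $Y$ solve $Y'=SY$ with $Y(0)=I$, and put $X:=Y\int_0^r(Y^TY)^{-1}$. Then $X'=SX+Y^{-T}$ and $X''+RX=0$, with $X(0)=0$ and $X'(0)=I$. Therefore $A=X'X^{-1}=S+Z^{-1}$, where
\[ Z(r):=\int_0^r\Phi(r,t)\Phi(r,t)^T\,dt,\qquad\Phi(r,t):=Y(r)Y(t)^{-1}. \]
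For $r\le1$, let $\ell(r):=\int_0^r|S|\le C$. Both $\Phi(r,t)$ and its inverse have operator norm at most $e^{\ell(r)}$, so $re^{-2\ell}I\le Z\le re^{2\ell}I$. Thus $E:=r^{-1}I-A$ satisfies $|E|\le|S|+C\ell(r)/r$. By Hardy's inequality, $\int_0^1|E|^2\le C$.

The function $\nu:=\tr E=-\partial_r\log J$ satisfies $\nu(0^+)=0$ and, by \eqref{eq:bishop}, $\nu\ge-\kappa r/3$. The Riccati equation for $A$ gives $\nu'+2\nu/r=|E|^2+\tr R$. Integrating over $(0,1)$, we get $\int_0^1\nu(r)r^{-1}dr\le C$. Finally $1-\chi J\le-\log(\chi J)=\int_0^r(\nu(t)+\kappa t/3)\,dt$, and the integrand is nonnegative. So
\[ \int_0^1(1-\chi J)\frac{dr}{r^2}\le\int_0^1\Big(\nu(t)+\frac{\kappa t}3\Big)\frac{dt}t\le C . \]
Averaging over the direction $\mathsf c'(0)$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And90} M.~T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. \textbf{102} (1990), 429--445.

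\bibitem{Aub76} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BK18} E.~Barbosa and A.~Krist\'aly, \emph{Second-order Sobolev inequalities on a class of Riemannian manifolds with nonnegative Ricci curvature}, Bull. Lond. Math. Soc. \textbf{50} (2018), 35--45.

\bibitem{BE91} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{Bro94} R.~Brocks, \emph{Convexit\'e et courbure de Ricci}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 73--75.

\bibitem{Car24} L.~Carletti, \emph{Attaining the optimal constant for higher-order Sobolev inequalities on manifolds via asymptotic analysis}, arXiv:2408.09234, 2024.

\bibitem{CR25} L.~Carletti and F.~Robert, \emph{Optimal Sobolev inequalities of high order with $L^2$-remainder}, arXiv:2506.17028, 2025.

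\bibitem{CC97} J.~Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below.~I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem{CJN21} J.~Cheeger, W.~Jiang, and A.~Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. (2) \textbf{193} (2021), 407--538.

\bibitem{CY81} J.~Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem{CFW13} S.~Chen, R.~L. Frank, and T.~Weth, \emph{Remainder terms in the fractional Sobolev inequality}, Indiana Univ. Math. J. \textbf{62} (2013), 1381--1397.

\bibitem{Che73} P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{Col97} T.~H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. (2) \textbf{145} (1997), 477--501.

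\bibitem{CL94} T.~Coulhon and M.~Ledoux, \emph{Isop\'erim\'etrie, d\'ecroissance du noyau de la chaleur et transformations de Riesz: un contre-exemple}, Ark. Mat. \textbf{32} (1994), 63--77.

\bibitem{DW95} X.~Dai and G.~Wei, \emph{A comparison-estimate of Toponogov type for Ricci curvature}, Math. Ann. \textbf{303} (1995), 297--306.

\bibitem{FK25} C.~Farkas and S.~Kaj\'ant\'o, \emph{Higher-order Sobolev and Rellich inequalities via iterated Talenti's principle}, arXiv:2509.19198, 2025.

\bibitem{GMO97} P.~G\'erard, Y.~Meyer, and F.~Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. No.~IV, \'Ecole Polytechnique, Palaiseau, 1997.

\bibitem{Heb99} E.~Hebey, \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes in Mathematics, vol.~5, American Mathematical Society, Providence, RI, 1999.

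\bibitem{Heb03} E.~Hebey, \emph{Sharp Sobolev inequalities of second order}, J. Geom. Anal. \textbf{13} (2003), 145--162.

\bibitem{HV95} E.~Hebey and M.~Vaugon, \emph{The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds}, Duke Math. J. \textbf{79} (1995), 235--279.

\bibitem{HV96} E.~Hebey and M.~Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{13} (1996), 57--93.

\bibitem{Led99} M.~Ledoux, \emph{On manifolds with non-negative Ricci curvature and Sobolev inequalities}, Comm. Anal. Geom. \textbf{7} (1999), 347--353.

\bibitem{LX11} J.~Li and X.~Xu, \emph{Differential Harnack inequalities on Riemannian manifolds I: linear heat equation}, Adv. Math. \textbf{226} (2011), 4456--4491.

\bibitem{LY86} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

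\bibitem{LR03} Y.~Y. Li and T.~Ricciardi, \emph{A sharp Sobolev inequality on Riemannian manifolds}, Commun. Pure Appl. Anal. \textbf{2} (2003), 1--31.

\bibitem{Lie83} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{Maz16} S.~Mazumdar, \emph{GJMS-type operators on a compact Riemannian manifold: best constants and Coron-type solutions}, J. Differential Equations \textbf{261} (2016), 4997--5034.

\bibitem{MNQ26} C.~Morpurgo, S.~Nardulli, and L.~Qin, \emph{Sharp Sobolev inequalities on noncompact Riemannian manifolds with bounded Ricci curvature}, arXiv:2602.06648, 2026.

\bibitem{MQ26} C.~Morpurgo and L.~Qin, \emph{Sharp Sobolev and Moser--Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below}, arXiv:2602.09677, 2026.

\bibitem{NV24} F.~Nobili and I.~Y. Violo, \emph{Stability of Sobolev inequalities on Riemannian manifolds with Ricci curvature lower bounds}, Adv. Math. \textbf{440} (2024), Paper No. 109521.

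\bibitem{Zei24} S.~Zeitler, \emph{A sharp higher order Sobolev inequality on Riemannian manifolds}, arXiv:2409.08920, 2024.

\end{thebibliography}

\end{document}
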